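\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,times}

\title{Minimum examples for Baire class $\xi$ colorings\\
and for countable unions of Borel rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bS}[1]{{\bf\Sigma}^0_{#1}}
\newcommand{\bP}[1]{{\bf\Pi}^0_{#1}}
\newcommand{\bD}[1]{{\bf\Delta}^0_{#1}}
\newcommand{\borel}{{\bf\Delta}^1_1}
\newcommand{\Ana}{{\it\Sigma}^1_1}
\newcommand{\Ca}{{\it\Pi}^1_1}
\newcommand{\Hyp}{{\it\Delta}^1_1}
\newcommand{\Baire}{\omega^\omega}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cat}{{}^\frown}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\maketitle

{\let\thefootnote\relax
\footnotetext{{\it 2020 Mathematics Subject Classification.}
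Primary: 03E15, Secondary: 54H05}
\footnotetext{{\it Keywords and phrases.}
Borel class, coloring, dichotomy, homomorphism, rectangle}}

\noindent{\bf Abstract.} For every countable ordinal $\xi\geq1$, we construct a minimum, under continuous homomorphism, among the analytic relations with no $\bD\xi$-measurable countable coloring. It is the graph of a partial injection and a difference of two closed sets. If $\xi\geq3$, it maps injectively into every such irreflexive relation. We also prove the corresponding dichotomy for countable unions of $\bS\xi\times\bS\eta$ rectangles, and of $\bS\xi\times\borel$ rectangles. This settles two conjectures of Lecomte and Zelen\'y.

\section{Introduction}

The relations considered here are subsets of a product of two Polish spaces. A countable coloring of $B\subseteq X^2$ is a map from $X$ into $\omega$ taking different values at $x$ and $y$ whenever $(x,y)\in B$. For analytic relations, the $\mathbb G_0$-dichotomy of [K-S-T] provides a single obstruction to the existence of a Borel countable coloring. Is there still a single obstruction when the Borel class of the coloring is prescribed?\bigskip

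Lecomte and Zelen\'y showed that very simple relations may fail to have a $\bD\xi$-measurable countable coloring. Their examples are differences of two closed sets, and are graphs of partial injections with disjoint domain and range (Theorem 1.2 in [L-Z2]). They conjectured a positive answer to the question above (Conjecture 1 in [L-Z1], restated in Section 4 of [L-Z2]), and proved it for $\xi\leq3$. Greenberg, Lecomte, Turetsky and Zelen\'y recently obtained, at all levels, a weak dichotomy in which the homomorphisms need not be continuous. They also defined candidates for the conjecture, and proved their minimality at the third level (see [G-L-T-Z]). We prove the whole conjecture, with an obstruction as simple as the examples in [L-Z2].

\begin{thm}\label{col} Let $1\leq\xi<\omega_1$. There is a relation $\mathbb B_\xi$ on $\Baire$ such that, for every Polish space $X$ (zero-dimensional if $\xi=1$) and every analytic relation $B$ on $X$, exactly one of the following holds:\smallskip

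(a) $B$ has a $\bD\xi$-measurable countable coloring,\smallskip

(b) there is a continuous map $f:\Baire\to X$ with $\mathbb B_\xi\subseteq(f\times f)^{-1}(B)$.\smallskip

\noindent The relation $\mathbb B_\xi$ is the graph of a partial injection with disjoint domain and range, and its union with the diagonal $\Delta(\Baire)$ is closed. If $\xi\geq3$ and $B$ is irreflexive, then $f$ can be taken one-to-one in (b).\end{thm}

The last assertion has no counterpart for Borel colorings: injectivity fails in the $\mathbb G_0$-dichotomy (see [L1]), and there is not even a finite basis for injective homomorphisms (see [L-Z3]).\bigskip

The same construction applies to rectangles. We set $\bS{\omega_1}:=\borel$, and say that $S$ separates $A$ from $B$ if $A\subseteq S\subseteq\neg B$.

\begin{thm}\label{rect} Let $1\leq\xi<\omega_1$ and $1\leq\eta\leq\omega_1$. There are disjoint sets $\mathbb A_{\xi,\eta},\mathbb B_{\xi,\eta}\subseteq\Baire\times\Baire$ such that, for all Polish spaces $X,Y$ and all analytic sets $A,B\subseteq X\times Y$, exactly one of the following holds:\smallskip

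(a) some $(\bS\xi\times\bS\eta)_\sigma$ set separates $A$ from $B$,\smallskip

(b) there are continuous maps $f:\Baire\to X$ and $h:\Baire\to Y$ with $\mathbb A_{\xi,\eta}\subseteq(f\times h)^{-1}(A)$ and $\mathbb B_{\xi,\eta}\subseteq(f\times h)^{-1}(B)$.\smallskip

\noindent The sets $\mathbb A_{\xi,\eta}$ and $\mathbb A_{\xi,\eta}\cup\mathbb B_{\xi,\eta}$ are closed, and $\mathbb B_{\xi,\eta}$ is the graph of a partial map, which is one-to-one if $\eta<\omega_1$.\end{thm}

The case $\xi=\eta$ is Conjecture 2 in [L-Z1], where it is proved for $\xi\leq2$. Rectangles with an open side are treated in [L3], and rectangles with two Borel sides in [L1]. For $\eta=\omega_1$ we get a sharp form of Theorem 1.1 in [L-Z2], which provides a $\bS2$ graph.

\begin{cor}\label{map} Let $1\leq\xi<\omega_1$. There is a partial map on $\Baire$ whose graph is a difference of two closed sets and has a complement outside $(\bS\xi\times\borel)_\sigma$.\end{cor}

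Three earlier ideas are used. The transfer of Baire category between topologies is due to M\'atrai [M\'a], and is presented as an untagging lemma in [G-L-T-Z]. The closure operators of Section 4 are Louveau's [Lo], and were applied to these problems in [L-Z1]. Lemma \ref{path} adapts the uniqueness of the true path for the resolution families of Debs and Saint Raymond [D-SR] and the true stages of Montalb\'an [Mon]. The new point is that our examples are generated freely. Each witness required by the category argument gets its own node in an infinitely branching tree, so that a homomorphism can be built without ever revising a choice.\bigskip

The examples are defined in Section 2. We show in Section 3 that they cannot be colored or separated. Section 4 contains the construction of the homomorphisms, the proof of injectivity, and some remarks on optimality.

\section{Trees of conditions}

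Fix $1\leq\xi<\omega_1$. We carry out three constructions at once.\smallskip

{\bf Case I} (for Theorem \ref{col}): $\eta:=\xi$ and $\iota:=0$.

{\bf Case II} (for Theorem \ref{rect}): $1\leq\eta<\omega_1$ and $\iota:=1$.

{\bf Case III} (for Theorem \ref{rect}): $\eta=\omega_1$ and $\iota:=1$.\bigskip

\noindent{\bf Notation.} A {\bf condition} will be a finite sequence of moves. We define the conditions by induction on their length $|c|$, together with the following data.\smallskip

\noindent$\bullet$ A condition $c$ has a finite set $I_c\subseteq\omega$ of {\bf slots}. The pairs $(c,i)$ with $i\in I_c$ are the {\bf nodes} of $c$.\smallskip

\noindent$\bullet$ A condition $d$ may have a {\bf predecessor} $d^-$, which is a shorter condition with $I_{d^-}\subseteq I_d$. We write $c\sqsubseteq d$ if $c$ is obtained from $d$ by taking predecessors zero or more times. In this case we also write $(c,i)\sqsubseteq(d,i)$ for $i\in I_c$. We say that $c$ is {\bf central} if $\emptyset\sqsubseteq c$.\smallskip

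\noindent$\bullet$ A node $s$ of a nonempty condition has a {\bf parent} $\pi(s)$, which is a node, and a {\bf level} $\lambda(s)\in\omega_1\cup\{\infty\}$, where $\infty$ is above all ordinals. It is {\bf active} if $\lambda(s)\neq\infty$. Declaring $s=(d,i)$ {\bf passive} means setting $\pi(s):=(d^-,i)$ and $\lambda(s):=\infty$.\bigskip

The empty condition has no predecessor, and $I_\emptyset:=\{0,\iota\}$. Given a condition $c$, the following moves $m$ produce the conditions $d=c\cat m$.\bigskip

\noindent{\bf Pauses.} There is one for each natural number. We set $d^-:=c$ and $I_d:=I_c$. All the nodes of $d$ are passive.\bigskip

\noindent{\bf Returns.} There is one for each triple $(s,u,\gamma)$, where $s$ is a node of $c$, $u\sqsubseteq s$ is active, and $\gamma<\lambda(u)$. Write $\pi(u)=(p,j)$. We set
$$d^-:=p,\qquad I_d:=I_p,\qquad\pi(d,j):=s,\qquad\lambda(d,j):=\gamma.$$
The other nodes of $d$ are passive.\bigskip

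\noindent{\bf Openings.} These are available only if $c$ is central.\smallskip

In Cases I and II there is one for each $(\alpha,\beta)\in\xi\times\eta$, with $\alpha=\beta$ in Case I. The condition $d$ has no predecessor, and $I_d:=\{0,1\}$. The node $(d,0)$ has parent $(c,0)$ and level $\alpha$, and $(d,1)$ has parent $(c,\iota)$ and level $\beta$. We set $k_d:=0$.\smallskip

In Case III there is one for each $\alpha<\xi$. We set $d^-:=c$, $k_d:=1+\max I_c$ and $I_d:=I_c\cup\{k_d\}$. The node $(d,k_d)$ has parent $(c,0)$ and level $\alpha$. The other nodes of $d$ are passive.\bigskip

There are countably many conditions. We call a nonempty condition a pause, a return or an opening according to its last move. We write $s\leq t$ if $s$ is obtained from $t$ by taking parents zero or more times. Comparability of nodes always refers to $\leq$. The order $\leq$ will define the topology, and $\sqsubseteq$ will define Baire category.

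\begin{lem}\label{basic} (a) If $d=c\cat m$, then the parent of any active node of $d$ is a node of $c$, and $d^-$, if it exists, is an initial segment of $c$.\smallskip

(b) If $s\sqsubseteq t$, then $s\leq t$.\smallskip

(c) If $d^-$ exists, then the nodes $(d,i)$ with $i\in I_{d^-}$ are passive, with one exception if $d$ is a return.\smallskip

(d) In Case I, a central condition has one node. Any other condition $c$ has two nodes, which lie above the two nodes of an opening $b\sqsubseteq c$. The two nodes of $b$ have the same parent, so the two nodes of $c$ are incomparable.\end{lem}

\pf We prove (a) and (b) by induction on the length, and only returns need an argument. The node $u$ belongs to some $q\sqsubseteq c$. By induction, $q$ is an initial segment of $c$, and $p$ is $q$ without its last move. Moreover $(p,j)<u\leq s<(d,j)$. Part (c) is read from the definition. For (d), use (b) and the fact that $I_d=I_{d^-}$ in Case I.\eop

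Let $\mathbb X$ be the set of infinite sequences of nodes $(t_n)$ with $t_0=(\emptyset,0)$ and $\pi(t_{n+1})=t_n$. Define $\mathbb Y$ in the same way with $t_0=(\emptyset,\iota)$. We call these sequences {\bf branches}, and $N_s$ is the basic clopen set of branches through $s$. Each node has $\aleph_0$ children, so we may identify $\mathbb X$ and $\mathbb Y$ with $\Baire$. In Case I, $\mathbb X=\mathbb Y$. In the other cases, Lemma \ref{basic}.(b) shows that $(c,i)\geq(\emptyset,1)$ exactly when $i=1$.\bigskip

Let $\Gamma$ be the set of infinite sequences of conditions $g=(g_n)$ such that $g_0$ has no predecessor and $g_{n+1}^-=g_n$. The nonempty sets $\Gamma_c:=\{g\in\Gamma\mid\exists n\ \,g_n=c\}$ form a clopen basis for a Polish topology on $\Gamma$. For $g\in\Gamma_c$ and $i\in I_c$, let $x_i(g)$ be the branch through the nodes $(g_n,i)$, for $g_n\sqsupseteq c$. The map $x_i$ is continuous on $\Gamma_c$.\bigskip

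A {\bf source} is a condition which is empty or an opening. The {\bf pair} of a source $b$ is $(0,\iota)$ if $b=\emptyset$, and $(k_b,1)$ otherwise. If $(i,j)$ is the pair of $b$, we put
$$\mathbb S_b:=\big\{\big(x_i(g),x_j(g)\big)\mid g\in\Gamma_b\big\}.$$
Our examples are
$$\mathbb A:=\mathbb S_\emptyset,\qquad\mathbb B:=\bigcup\{\mathbb S_b\mid b\mbox{ is an opening}\}.$$
In Case I we set $\mathbb B_\xi:=\mathbb B$, and note that $\mathbb A\subseteq\Delta(\mathbb X)$. Otherwise we set $(\mathbb A_{\xi,\eta},\mathbb B_{\xi,\eta}):=(\mathbb A,\mathbb B)$.\bigskip

The next lemma will be applied once along a branch, and once along a sequence of moves.

\begin{lem}\label{path} Let $w:\omega\setminus\{0\}\to\omega_1\cup\{\infty\}$, and let $\varphi$ be a partial map on $\omega$ with $\varphi(n)<n$. Assume that, whenever $m=\varphi(n)<n-1$,
$$m+1=\varphi^l(n-1)\mbox{ for some }l\geq0,\mbox{ and }\big(w(m+1)=\infty\mbox{ or }w(m+1)>w(n)\big).\leqno(*)$$
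Write $m\to n$ if $m=\varphi(n)$, or if $m=n-1$ and $w(n)=\infty$. Let $\to^*$ be the reflexive transitive closure of $\to$. If $a_0\to a_1\to\cdots$ and $b_0\to b_1\to\cdots$ are infinite paths, then $a_k\to^*b_l$ whenever $a_k\leq b_l$.\end{lem}

\pf For $\delta<\omega_1$ and $n\geq1$, let $\rho_\delta(n)$ be $n-1$ if $w(n)\geq\delta$, and $\varphi(n)$ (possibly undefined) otherwise. Write $m\leq_\delta n$ if $m=\rho_\delta^l(n)$ for some $l\geq0$.\bigskip

\noindent(i) {\it If $m\to n$, then $m\leq_\delta n$.} We argue by induction on $n$. We have $m=\rho_\delta(n)$ unless $m=\varphi(n)<n-1$ and $w(n)\geq\delta$. In that case $w(m+1)\geq\delta$, and $(*)$ and the induction hypothesis give $m\leq_\delta m+1\leq_\delta n-1\leq_\delta n$.\bigskip

\noindent(ii) {\it If $\rho_{\delta+1}(n)$ is defined, then so is $\rho_\delta(n)$, and $\rho_{\delta+1}(n)\leq_{\delta+1}\rho_\delta(n)$.} The two values are equal unless $w(n)=\delta$ and $m:=\varphi(n)<n-1$. Then $w(m+1)\geq\delta+1$, and $m\leq_{\delta+1}m+1\leq_{\delta+1}n-1$ by $(*)$ and (i).\bigskip

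\noindent(iii) {\it If $a\leq b$, $a\leq_{\delta+1}n$ and $b\leq_\delta n$, then $a\leq_{\delta+1}b$.} This is clear if $b=n$. Otherwise $b\leq_\delta\rho_\delta(n)$ and $a\leq_{\delta+1}\rho_{\delta+1}(n)\leq_{\delta+1}\rho_\delta(n)$, and we conclude by induction on $n$.\bigskip

We now show by induction on $\delta$ that $a_k\leq b_l$ implies $a_k\leq_\delta b_l$, together with the symmetric statement. For $\delta=0$, the order $\leq_0$ is $\leq$. To pass from $\delta$ to $\delta+1$, choose $k'$ with $a_{k'}\geq b_l$. Then $a_k\leq_{\delta+1}a_{k'}$ by (i), and $b_l\leq_\delta a_{k'}$ by induction, so (iii) applies. If $\delta$ is a limit, then $\rho_\delta$ agrees on $\{1,\dots,b_l\}$ with $\rho_\varepsilon$ for some $\varepsilon<\delta$.

Finally, take $\delta$ above all the ordinal values of $w$. Then $\rho_\delta(n)\to n$ whenever $\rho_\delta(n)$ is defined, which gives the result.\eop

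\begin{prop}\label{shape} The sets $\mathbb A$ and $\mathbb B$ are disjoint, and $\mathbb B$ is the graph of a partial map. This map is one-to-one in Cases I and II. In Case I its domain and range are disjoint, and $\mathbb B\cup\Delta(\mathbb X)$ is closed. In Cases II and III, $\mathbb A$ and $\mathbb A\cup\mathbb B$ are closed.\end{prop}

\pf Apart from closedness, everything follows from this fact: {\it if $x_i(g)=x_j(g')$, then $i=j$ and $g=g'$.} To prove it, let $(t_n)$ be the common branch. Set $w(n):=\lambda(t_n)$. If $t_n=(d,k)$ and $k\in I_{d^-}$, define $\varphi(n)$ by $t_{\varphi(n)}=(d^-,k)$, using Lemma \ref{basic}.(b).

Suppose that $m=\varphi(n)<n-1$. Then $t_n$ is the active node of a return $(s,u,\gamma)$ with $s=t_{n-1}$ and $\pi(u)=t_m$. As $u\leq s$, we have $u=t_{m+1}$. Since $u\sqsubseteq s$ and $\lambda(u)>\gamma$, $(*)$ holds. Here $m\to n$ just means $m=\varphi(n)$. The nodes $(g_n,i)$ and $(g'_n,j)$, for large $n$, give two infinite paths. By Lemma \ref{path}, for each large $n$ there is $n'$ with $(g_n,i)\sqsubseteq(g'_{n'},j)$. Hence $i=j$ and $g=g'$.\bigskip

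Now let $b$ be a source whose pair $(i,j)$ satisfies $i\neq j$. For $c\sqsupseteq b$, put $R^b_c:=N_{(c,i)}\times N_{(c,j)}$. If $d^-=c$, then $R^b_d\subseteq R^b_c$, and by Lemma \ref{basic}.(c) either $(d,i)$ is a child of $(c,i)$ or $(d,j)$ is a child of $(c,j)$. So the family $(R^b_d)_{d^-=c}$ is locally finite. By induction, so is the family of the $R^b_c$ with $c$ exactly $n$ steps above $b$ for $\sqsubseteq$. Its union $F^b_n$ is therefore closed. By K\"onig's lemma, $\mathbb S_b=\bigcap_nF^b_n$ is closed.

In Case I, let $x\neq y$, and let $s',s''$ be the first nodes at which they differ. The neighborhood $N_{s'}\times N_{s''}$ of $(x,y)$ can meet $\mathbb S_b$, for an opening $b$, only if $s'=(b,0)$ and $s''=(b,1)$. Thus $\mathbb B\cup\Delta(\mathbb X)$ is closed.

In Cases II and III, we have seen that $\mathbb A$ is closed. For central $c$, let $L_c$ be the union of the $\mathbb S_b$ over the openings $b=c\cat m$. The nodes $(b,k_b)$ are distinct children of $(c,0)$, so $L_c$ is a closed subset of $R^\emptyset_c$. By local finiteness, the union $M_n$ of the $L_c$, for $c$ fewer than $n$ steps above $\emptyset$, is closed. Hence $\mathbb A\cup\mathbb B=\bigcap_n(F^\emptyset_n\cup M_n)$ is closed.\eop

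\section{Negative results}

\noindent{\bf Notation.} Let $s=(c,i)$ be a node, and $C$ be a Borel subset of the space of branches containing $N_s$. We write $s\Vdash C$ if $x_i^{-1}(C)$ is comeager in $\Gamma_c$. We write $s\Vdash_0C$ if $N_s\subseteq C$. For $\gamma\geq1$, we write $s\Vdash_\gamma C$ if $s\Vdash D$ for some $\bP\gamma$ set $D\subseteq C$. All these relations pass from $s$ to any $s'\sqsupseteq s$.\bigskip

The following lemma plays the role of M\'atrai's theorem.

\begin{lem}\label{force} (a) Let $C\in\bS\beta$, where $1\leq\beta<\omega_1$. If $x_i^{-1}(C)$ is nonmeager in $\Gamma_c$, then $s\Vdash_\gamma C$ for some $s\sqsupseteq(c,i)$ and some $\gamma<\beta$.\smallskip

(b) If $u$ is active and $\pi(u)\Vdash_{\lambda(u)}C$, then $u\Vdash C$.\end{lem}

\pf (a) If $\beta=1$, choose $g\in\Gamma_c$ with $x_i(g)\in C$, and take $s:=(g_n,i)$ with $n$ large. If $\beta\geq2$, there are $1\leq\gamma<\beta$ and a $\bP\gamma$ set $D\subseteq C$ such that $x_i^{-1}(D)$ is nonmeager in $\Gamma_c$. By the Baire property, it is comeager in $\Gamma_d$ for some $d\sqsupseteq c$.\bigskip

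\noindent(b) We argue by induction on $\beta:=\lambda(u)$. If $\beta=0$, then $N_u\subseteq N_{\pi(u)}\subseteq C$. If $\beta\geq1$, we may assume that $C\in\bP\beta$ and $\pi(u)\Vdash C$. Suppose that $u\Vdash C$ fails. By (a), there are $s\sqsupseteq u$ and $\gamma<\beta$ with $s\Vdash_\gamma\neg C$. The return $(s,u,\gamma)$ creates a node $r\sqsupseteq\pi(u)$ with parent $s$ and level $\gamma$. Then $r\Vdash C$, while $r\Vdash\neg C$ by the induction hypothesis. This contradicts the Baire category theorem.\eop

\begin{thm}\label{neg} No $(\bS\xi\times\bS\eta)_\sigma$ set separates $\mathbb A$ from $\mathbb B$. In particular, $\mathbb B_\xi$ has no $\bD\xi$-measurable countable coloring.\end{thm}

\pf Cover $\mathbb A$ with countably many $\bS\xi\times\bS\eta$ rectangles. By Baire category in $\Gamma_\emptyset$, for one of them, say $C\times D$, there is a central $c$ with $(c,0)\Vdash C$ and $(c,\iota)\Vdash D$. In Case I, replace both $C$ and $D$ with $C\cap D$.

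By Lemma \ref{force}.(a), moving $c$ up for $\sqsubseteq$, we may assume that $(c,0)\Vdash_\alpha C$ for some $\alpha<\xi$. In Case II we may likewise assume that $(c,1)\Vdash_\beta D$ for some $\beta<\eta$. Let $b=c\cat m$ be the opening with these parameters. Lemma \ref{force}.(b) gives $(b,k_b)\Vdash C$. It also gives $(b,1)\Vdash D$ in Cases I and II, and in Case III this holds because $(c,1)\sqsubseteq(b,1)$. Thus $C\times D$ meets $\mathbb S_b\subseteq\mathbb B$.

In Case I, the union of the squares of the color classes of a coloring would separate $\mathbb A$ from $\mathbb B$. This gives the second assertion.\eop

\section{Positive results}

\noindent{\bf (A) Continuous homomorphisms}\bigskip

Let $X,Y$ be Polish spaces, and $A,B\subseteq X\times Y$ be analytic sets such that no $(\bS\xi\times\bS\eta)_\sigma$ set separates $A$ from $B$. In Case I we assume that $X=Y$ and $A\subseteq\Delta(X)$.

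We use effective descriptive set theory (see [Mos]). Relativizing to a parameter, we may assume that $X,Y$ are recursively presented, that $A,B$ are $\Ana$, and that $\xi$ and $\eta$ (if countable) are below $\omega_1^{\rm CK}$. Then so are the levels of all active nodes. The basic open sets and their closures are $\Hyp$. We need the following two facts, for $1\leq\gamma<\omega_1^{\rm CK}$ (see Theorems A and B and Proposition 1.4 in [Lo], and Section 2 in [L-Z1]).\bigskip

\noindent(E1) If a $\bS\gamma$ set separates a $\Ana$ set from another $\Ana$ set, then some $\Hyp\cap\bS\gamma$ set does.\smallskip

\noindent(E2) In the usual $\Ca$ coding of the $\Hyp$ sets by natural numbers, the set of codes of $\bS\gamma$ sets is $\Ca$.\bigskip

\noindent{\bf Notation.} For a $\Ana$ set $U$, let $\cl_\gamma(U)$ be the complement of the union of the $\Hyp\cap\bS\gamma$ sets disjoint from $U$. It is a $\bP\gamma$ set containing $U$, increasing with $U$, and it is $\Ana$ by (E2). Let $\cl_0(U)$ be the whole space. Thus $O\cap\cl_\gamma(U)\in\Ana\cap\bS\beta$ if $O$ is basic open and $0\leq\gamma<\beta$. We also put
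$$K:=A\setminus\bigcup\{C\times D\mid C\in\Hyp\cap\bS\xi,\ D\in\Hyp\cap\bS\eta,\ (C\times D)\cap B=\emptyset\}.$$
This set is $\Ana$ by (E2), and it is nonempty since the union is countable. Part (b) of the next lemma is essentially Lemma 2.2 in [L-Z1].

\begin{lem}\label{eff} (a) Let $1\leq\beta<\omega_1^{\rm CK}$ and $U\in\Ana$. If $C\in\Ana\cap\bS\beta$ meets $\cl_\beta(U)$, then it meets $U$.\smallskip

(b) Let $C\in\Ana\cap\bS\xi$ and $D\in\Ana$, with $D\in\bS\eta$ if $\eta<\omega_1$. If $C\times D$ meets $K$, then it meets $B$.\end{lem}

\pf (a) If $C$ misses $U$, then by (E1) it is contained in a $\Hyp\cap\bS\beta$ set missing $U$.\smallskip

\noindent(b) Assume that $C\times D$ misses $B$. By (E1), some $C'\in\Hyp\cap\bS\xi$ separates $C$ from $\{x\mid\exists y\in D\ \,(x,y)\in B\}$. By (E1) again, or by $\Ana$ separation if $\eta=\omega_1$, some $D'\in\Hyp\cap\bS\eta$ separates $D$ from $\{y\mid\exists x\in C'\ \,(x,y)\in B\}$. Then $C'\times D'$ misses $B$, and hence $K$.\eop

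Put $X_1:=Y$, and $X_i:=X$ for $i\neq1$. For a source $b$, put $S^b:=A$ if $b=\emptyset$, and $S^b:=B$ otherwise. Write $S^b$ as the projection of a ${\it\Pi}^0_1$ subset of $X\times Y\times\Baire$. For $v\in\omega^{<\omega}$, let $S^b_v$ be the $\Ana$ set of points of $S^b$ having a witness in $\Baire$ that extends $v$.

\begin{defi} Let $\mathcal P$ be a set of conditions closed under initial segments. A {\bf realization} of $\mathcal P$ assigns to each $c\in\mathcal P$\smallskip

- a (possibly empty) $\Ana$ set $E_c\subseteq\prod_{i\in I_c}X_i$, whose $i$-th projection is denoted $U_{(c,i)}$,\smallskip

- a basic open set $O_s\subseteq X_i$ for each node $s=(c,i)$,\smallskip

- a sequence $v(b,c)\in\omega^{<\omega}$ for each source $b\sqsubseteq c$,\smallskip

\noindent in such a way that, for each node $s$ of $c$ and each $e\in E_c$,\smallskip

(1) $U_s\subseteq O_s$, $\mathrm{diam}(O_s)\leq2^{-|c|}$, and $\overline{O_s}\subseteq O_{\pi(s)}$ if $c\neq\emptyset$,\smallskip

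(2) $e|I_{c^-}\in E_{c^-}$ if $c^-$ exists, and $(e_0,e_\iota)\in K$ if $c=\emptyset$,\smallskip

(3) $U_s\subseteq\cl_{\lambda(s)}(U_{\pi(s)})$ if $s$ is active,\smallskip

(4) if $b\sqsubseteq c$ is a source with pair $(i,j)$, then $(e_i,e_j)\in S^b_{v(b,c)}$, and $v(b,c)$ strictly extends $v(b,c^-)$ if $b\neq c$.\end{defi}

We can realize $\{\emptyset\}$ with $E_\emptyset\neq\emptyset$, using small neighborhoods of the coordinates of a point of $K$. Suppose now that $\mathcal P$ is realized, $c\in\mathcal P$, and $d=c\cat m\notin\mathcal P$. The {\bf candidate set} $E^*_d$ is the $\Ana$ set of all $e\in\prod_{i\in I_d}X_i$ such that\smallskip

- $e|I_{d^-}\in E_{d^-}$ if $d^-$ exists,\smallskip

- $e_i\in O_{\pi(s)}\cap\cl_{\lambda(s)}(U_{\pi(s)})$ for each active node $s=(d,i)$,\smallskip

- $(e_{k_d},e_1)\in B$ if $d$ is an opening.

\begin{lem}\label{step} (a) If $E_c\neq\emptyset$, then $E^*_d\neq\emptyset$.\smallskip

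(b) Let $e\in E^*_d$. For any sufficiently small basic neighborhoods $O_{(d,i)}$ of the points $e_i$, the realization extends to $\mathcal P\cup\{d\}$ with these open sets and with $e\in E_d$.\end{lem}

\pf (a) For a pause, $E^*_d=E_c$. For a return $(s,u,\gamma)$, the set $C:=O_s\cap\cl_\gamma(U_s)$ is in $\Ana\cap\bS{\lambda(u)}$ and contains $U_s$. By (2) and (3),
$$\emptyset\neq U_s\subseteq U_u\subseteq\cl_{\lambda(u)}(U_{\pi(u)}).$$
By Lemma \ref{eff}.(a), $C$ meets $U_{\pi(u)}$, which means that $E^*_d\neq\emptyset$.

For an opening, put $C:=O_{(c,0)}\cap\cl_\alpha(U_{(c,0)})$. Put $D:=O_{(c,\iota)}\cap\cl_\beta(U_{(c,\iota)})$ in Cases I and II, and $D:=U_{(c,1)}$ in Case III. As $c$ is central, $(e_0,e_\iota)\in K\cap(C\times D)$ for each $e\in E_c$. By Lemma \ref{eff}.(b), $C\times D$ meets $B$, and again $E^*_d\neq\emptyset$.\bigskip

\noindent(b) We have $e_i\in O_{\pi(d,i)}$ for all $i\in I_d$, by definition for the active nodes and by (1) for the passive ones. So small neighborhoods satisfy the last two requirements in (1). For each source $b\sqsubseteq d^-$ with pair $(i,j)$, choose $v(b,d)$ strictly extending $v(b,d^-)$ with $(e_i,e_j)\in S^b_{v(b,d)}$. If $d$ is an opening, put $v(d,d):=\emptyset$. Let $E_d$ be the set of points of $E^*_d\cap\prod_{i\in I_d}O_{(d,i)}$ satisfying (4).\eop

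Enumerate the conditions as $c_0=\emptyset,c_1,c_2,\dots$ so that each one comes after its proper initial segments. Applying Lemma \ref{step} repeatedly, we realize all of them with $E_c\neq\emptyset$.

\begin{lem}\label{limit} Any realization of all the conditions by nonempty sets gives continuous maps $f:\mathbb X\to X$ and $h:\mathbb Y\to Y$, sending each $N_s$ into $O_s$, such that $\mathbb A\subseteq(f\times h)^{-1}(A)$ and $\mathbb B\subseteq(f\times h)^{-1}(B)$. In Case I, $f=h$.\end{lem}

\pf Send a branch $(t_n)$ to the unique point of $\bigcap_nO_{t_n}$. By (1) and completeness, this defines continuous maps $f$ and $h$. Let $b$ be a source with pair $(i,j)$, let $g\in\Gamma_b$, and choose $e^n\in E_{g_n}$ for $g_n\sqsupseteq b$. By (1), $(e^n_i,e^n_j)$ converges to $\big(f(x_i(g)),h(x_j(g))\big)$. By (4), these pairs have witnesses for $S^b$ converging to $\bigcup_nv(b,g_n)\in\Baire$. So the limit is in $S^b$.\eop

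\noindent{\bf Proof of Theorem \ref{rect} and Corollary \ref{map}.} If (a) and (b) both held, the preimage of the separating set would contradict Theorem \ref{neg}. If (a) fails, Lemma \ref{limit} gives (b). The other assertions are in Proposition \ref{shape}. For the corollary, note that $\neg\mathbb B_{\xi,\omega_1}$ separates $\mathbb A_{\xi,\omega_1}$ from $\mathbb B_{\xi,\omega_1}$.\eop

\noindent{\bf Proof of Theorem \ref{col}, without injectivity.} By Theorem \ref{neg}, (a) and (b) exclude each other. Call $C\subseteq X$ {\bf $B$-discrete} if $C^2\cap B=\emptyset$. If a $(\bS\xi\times\bS\xi)_\sigma$ set $\bigcup_nC_n\times D_n$ separates $\Delta(X)$ from $B$, then the sets $C_n\cap D_n$ are $B$-discrete and cover $X$. The generalized reduction property of $\bS\xi$ (22.16 in [K]) then gives (a). Otherwise Lemma \ref{limit}, in Case I with $A:=\Delta(X)$, gives (b). The description of $\mathbb B_\xi$ is in Proposition \ref{shape}.\eop

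\noindent{\bf (B) Injective homomorphisms}\bigskip

We work in Case I. It turns out that not all pairs of incomparable nodes have to be separated.

\begin{lem}\label{crit} Consider a realization of all the conditions by nonempty sets. Assume that $O_s\cap O_t=\emptyset$\smallskip

($\alpha$) if $s,t$ are distinct nodes of the same condition, and\smallskip

($\beta$) if $s,t$ are nodes of two conditions neither of which is an initial segment of the other.\smallskip

\noindent Then the map $f$ of Lemma \ref{limit} is one-to-one.\end{lem}

\pf Suppose that $x\neq y$ and $f(x)=f(y)$. Then $O_s$ meets $O_t$ for all $s$ on $x$ and $t$ on $y$. By ($\beta$) and Lemma \ref{basic}.(a), the conditions of all these nodes are initial segments of a single infinite sequence of moves. Let $c^n$ be its initial segment of length $n$.

Let $s'$ on $x$ and $s''$ on $y$ be the first nodes at which $x$ and $y$ differ. They have the same parent, and by ($\alpha$) they belong to different conditions. Put
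$$J':=\{n\mid c^n\mbox{ has a node}\geq s'\},\qquad J'':=\{n\mid c^n\mbox{ has a node}\geq s''\}.$$
These sets are disjoint, since otherwise $s'$ and $s''$ would be the two nodes of an opening, by Lemma \ref{basic}.(d).\bigskip

Call a node {\bf neutral} if it is comparable with neither $s'$ nor $s''$. Any node above a neutral node is neutral. If $c^n$ has active nodes, they have a common parent and a common level. Let $w(n)$ be this level if this parent is neutral, and let $w(n):=\infty$ in all other cases. Put $\varphi(n):=m$ if $(c^n)^-=c^m$.

We check $(*)$. If $m=\varphi(n)<n-1$, then $c^n$ is given by a return $(s,u,\gamma)$. As $\pi(u)$ is a node of $c^m$, Lemma \ref{basic}.(a) shows that $u$ is a node of $c^{m+1}$, so $c^{m+1}\sqsubseteq c^{n-1}$. If $w(m+1)\neq\infty$, then $\pi(u)$ is neutral, hence so is $s$, and $w(n)=\gamma<\lambda(u)=w(m+1)$.\bigskip

Let $t\geq s'$ be on $x$ and $t'$ be the next node of $x$, belonging to $c^m$ and $c^n$ respectively. If $t'$ is passive, then $m=\varphi(n)$. If $t'$ is active, then $m=n-1$, and $w(n)=\infty$ since $t$ is not neutral. So $x$ gives an infinite $\to$-path in $J'$. Similarly, $y$ gives one in $J''$. By Lemma \ref{path}, $a\to^*b$ for some $a\in J'$ and $b\in J''$.

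To reach a contradiction, it is enough to show that $m\in J'$ and $m\to n$ imply $n\in J'$. Let $t\geq s'$ be a node of $c^m$. If $m=\varphi(n)$, we apply Lemma \ref{basic}.(b). Otherwise $m=n-1$, $w(n)=\infty$, and $c^n$ is not a pause. So $c^n$ has an active node, whose parent $s$ is a non-neutral node of $c^m$. The node $s$ is not strictly below $s'$ or $s''$, since this would give $s<t$, contrary to Lemma \ref{basic}.(d). Also $s\not\geq s''$, since $m\notin J''$. Thus $s\geq s'$ and $n\in J'$.\eop

To obtain ($\beta$), we need to remove a small set from $X$ while keeping the relations (3). Fix a realization of some $\mathcal P$, and an open $\Ana$ set $G\subseteq X$. By induction on $|c|$, we define $\Ana$ sets $E_c[G]$ for $c\in\mathcal P$, with projections $U_s[G]$. A point $e$ is in $E_c[G]$ if\smallskip

- $e\in E_c\cap G^{I_c}$,\smallskip

- $e\in E_{c^-}[G]$ if $c^-$ exists,\smallskip

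- $e_i\in\cl_{\lambda(s)}(U_{\pi(s)}[G])$ for each active node $s=(c,i)$.\smallskip

\noindent With the same $O_s$ and $v(b,c)$, these sets form another realization of $\mathcal P$.

\begin{lem}\label{pigeon} Let $(H_k)_{k<M}$ be finitely many pairwise disjoint closed $\Hyp$ subsets of $X$, and let $e\in E_c[G]$. Then $e\in E_c[G\setminus H_k]$ for all but at most $5^{|c|}$ values of $k$.\end{lem}

\pf We argue by induction on $|c|$. The empty condition has one slot, so the result is clear for it. Let $c\neq\emptyset$ and $q:=5^{|c|-1}$. At most two of the $H_k$ contain a coordinate of $e$. The requirement $e\in E_{c^-}[G\setminus H_k]$ fails for at most $q$ values of $k$.

Let $(c,i)$ be active, with level $\gamma$ and parent $t=(p,j)$. Suppose that $e_i\notin\cl_\gamma(U_t[G\setminus H_k])$ for all $k$ in a set $L$ of size $q+1$. Then $\gamma\geq1$. Taking a finite intersection, we get $C\in\Hyp\cap\bS\gamma$ containing $e_i$ and missing $U_t[G\setminus H_k]$ for every $k\in L$. As $e_i\in\cl_\gamma(U_t[G])$, there is $e'\in E_p[G]$ with $e'_j\in C$. Then $e'\notin E_p[G\setminus H_k]$ for every $k\in L$, contrary to the induction hypothesis.

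There are at most two active nodes, so at most $2+3q\leq5q$ values of $k$ are excluded.\eop

\noindent{\bf End of the proof of Theorem \ref{col}.} Let $\xi\geq3$, and let $B$ be an irreflexive $\Ana$ relation for which (a) fails. The set of $\Hyp$ points of $X$ is countable and $\Ca$, so its complement $Z$ is in $\Ana\cap\bP2$. If a $(\bS\xi\times\bS\xi)_\sigma$ set $\bigcup_nC_n\times D_n$ separated $\Delta(Z)$ from $B\cap Z^2$, then the sets $C_n\cap D_n\cap Z$ and the singletons outside $Z$ would form a countable cover of $X$ by $B$-discrete $\bS\xi$ sets, and (a) would hold. This is where $\xi\geq3$ is used. So we may assume that $B\subseteq Z^2$, and use Part (A) with $A:=\Delta(Z)$.\bigskip

We realize $c_0,c_1,\dots$ in turn. After stage $n$ we will also have open $\Ana$ sets $G^n_l$, for $l\leq n$, such that $E_{c_l}[G^n_l]\neq\emptyset$. We start with $E_\emptyset\neq\emptyset$ and $G^0_0:=X$.

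At stage $n+1$, write $d:=c_{n+1}=c_r\cat m$, where $r\leq n$, and put $G:=G^n_r$. Let $E$ be the intersection of $G^{I_d}$ with the candidate set for $d$ computed from the realization $(E_c[G])$. Then $E$ is a $\Ana$ subset of $E^*_d$, and it is nonempty. Indeed, if $d^-$ exists, that candidate set is contained in $G^{I_d}$ and Lemma \ref{step}.(a) applies. If $d$ is an opening, the proof of Lemma \ref{step}.(a) applies with $C\cap G$ and $D\cap G$ in place of $C$ and $D$.

All the coordinates of points of $E$ are in $Z$, and $E\subseteq B$ if $d$ has two slots. A nonempty $\Ana$ subset of $Z$ is infinite, since its isolated points would be $\Hyp$. So, given a finite set $F\subseteq X$, we can restrict the coordinates one after the other to basic open sets missing $F$, keeping $E$ nonempty. Hence, putting $M:=1+\sum_{l\leq n}5^{|c_l|}$, we can find $e^k\in E$, for $k<M$, such that all the points $e^k_i$ are distinct.

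Choose basic neighborhoods $O^k_i\subseteq G$ of these points, with pairwise disjoint closures, and small enough for Lemma \ref{step}.(b). Put $H_k:=\bigcup_{i\in I_d}\overline{O^k_i}$. By Lemma \ref{pigeon}, there is $k<M$ such that $E_{c_l}[G^n_l\setminus H_k]\neq\emptyset$ for all $l\leq n$. Extend the realization to $d$, with $O_{(d,i)}:=O^k_i$ and $e^k\in E_d$. As $e^k\in E$, we have $e^k\in E_d[G]$. We complete the stage by setting
$$G^{n+1}_{n+1}:=G,\qquad G^{n+1}_l:=G^n_l\setminus H_k\quad(l\leq n).$$

The resulting realization satisfies ($\alpha$). For ($\beta$), let $s$ be a node of $c_n$. By induction on $n'\geq n$, the set $G^{n'}_l$ misses $O_s$ whenever $l\leq n'$ and $c_l$ does not extend $c_n$. This holds for $n'=n$ by construction. It persists because the old sets shrink, while a new condition $c_r\cat m$ inherits the current set of $c_r$. If $n'>n$ and $c_{n'}$ does not extend $c_n$, then each node $t$ of $c_{n'}$ satisfies $O_t\subseteq G^{n'}_{n'}$, so $O_t\cap O_s=\emptyset$. Thus ($\beta$) holds, and $f$ is one-to-one by Lemma \ref{crit}.\eop

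It follows that the phenomenon found in [L-Z2] occurs inside every non-colorable relation.

\begin{cor} Let $3\leq\xi<\omega_1$, and let $B$ be an irreflexive analytic relation on a Polish space, with no $\bD\xi$-measurable countable coloring. Then $B$ contains a Borel relation which has no such coloring either, and is the graph of a partial injection with disjoint domain and range.\end{cor}

\pf Take $(f\times f)[\mathbb B_\xi]$ with $f$ one-to-one. It is Borel by 15.1 in [K].\eop

\noindent{\bf (C) Optimality}\bigskip

\noindent{\bf Remarks.} (1) An injective dichotomy holds exactly when $\xi\geq2$. For $\xi=1$ no example works, by Corollary 3.4 in [L-Z1]. For $\xi=2$, a level first studied in [L2], an elementary argument applies to the countable relation $\{(a10^\infty,a20^\infty)\mid a\in3^{<\omega}\}$ on $3^\omega$. No nonempty open set is discrete for it, so it has no $\bD2$-measurable countable coloring, by the Baire category theorem.

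Conversely, let $B$ be an irreflexive relation on a Polish space $X$ with no such coloring. Remove from $X$ all the open sets covered by countably many closed $B$-discrete sets. What remains is a nonempty closed set $F$ in which no nonempty relatively open set is $B$-discrete. In particular, $F$ has no isolated point. Choose inductively, for $a\in3^{<\omega}$, points $z_a\in F$ and open neighborhoods $V_a$ of $z_a$ of diameter at most $2^{-|a|}$, so that $z_{a0}=z_a$, $(z_{a1},z_{a2})\in B$, and the three sets $\overline{V_{ai}}$ are disjoint subsets of $V_a$. This scheme defines a continuous injective homomorphism.\bigskip

\noindent(2) If $\xi\geq3$, no relation $R$ on a $\sigma$-compact Polish space $W$ can replace $\mathbb B_\xi$ in Theorem \ref{col}. Otherwise there would be a continuous homomorphism $f$ from $R$ into $\mathbb B_\xi$. The domain of $\mathbb B_\xi\cap f[W]^2$ is $\sigma$-compact, and its preimage under $f$ would give a $\bD3$-measurable $2$-coloring of $R$.\bigskip

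\noindent(3) The relation $\mathbb B_\xi$ cannot be taken closed, since a closed irreflexive relation on $\Baire$ has a continuous countable coloring. The complement of the graph in Corollary \ref{map} is the union of an open set and a closed set. It is in $(\borel\times\bS1)_\sigma$, since its vertical sections are open (28.7 in [K]). For $\xi\geq2$ such an example cannot be a difference of two closed sets, by Section 4 (B) in [L-Z2].\bigskip

Our proof does not decide whether the earlier candidates also satisfy the conjecture. By Theorem \ref{col}, for those of [G-L-T-Z] this amounts to the following.\bigskip

\noindent{\bf Question.} For $\xi\geq4$, is there a continuous homomorphism from the relation $H_\xi$ of [G-L-T-Z] into $\mathbb B_\xi$?

\section{References}

\noindent[D-SR]\ \ G. Debs and J. Saint Raymond, Borel liftings of Borel sets: some decidable and undecidable statements, {\it Mem. Amer. Math. Soc.} 187, 876 (2007)

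\noindent[G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, arXiv:2604.05554 (2026)

\noindent[K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,} Springer-Verlag, 1995

\noindent[K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent[L1]\ \ D. Lecomte, On minimal non potentially closed subsets of the plane, {\it Topology Appl.} 154 (2007), 241-262

\noindent[L2]\ \ D. Lecomte, Baire class one colorings and a dichotomy for countable unions of $F_\sigma$ rectangles, arXiv:1004.2172

\noindent[L3]\ \ D. Lecomte, A separation result for countable unions of Borel rectangles, arXiv:1708.00642

\noindent[L-Z1]\ \ D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels, {\it Trans. Amer. Math. Soc.} 366 (2014), 2345-2373 (numbering as in arXiv:1104.4860)

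\noindent[L-Z2]\ \ D. Lecomte and M. Zelen\'y, Descriptive complexity of countable unions of Borel rectangles, {\it Topology Appl.} 166 (2014), 66-84 (numbering as in arXiv:1308.4540)

\noindent[L-Z3]\ \ D. Lecomte and M. Zelen\'y, Analytic digraphs of uncountable Borel chromatic number under injective definable homomorphism, arXiv:1811.04738

\noindent[Lo]\ \ A. Louveau, A separation theorem for $\Ana$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363-378

\noindent[M\'a]\ \ T. M\'atrai, On the closure of Baire classes under transfinite convergences, {\it Fund. Math.} 183, 2 (2004), 157-168

\noindent[Mon]\ \ A. Montalb\'an, Priority arguments via true stages, {\it J. Symb. Log.} 79 (2014), 1315-1335

\noindent[Mos]\ \ Y. N. Moschovakis, {\it Descriptive Set Theory,} North-Holland, 1980

\end{document}
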